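# Chiral condensates in $N=2$ $SU(N_c)$ supersymmetric QCD at all instanton numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the collective coordinate integrals of ordinary, unresolved instanton calculus for all the moduli $u_n=\langle{\rm Tr}A^n\rangle$ of $N=2$ $SU(N_c)$ supersymmetric QCD. The result holds for every $N_c$, every $N_f\le 2N_c$, arbitrary masses and every instanton number. The microscopic operators differ from those of Nekrasov's resolved calculus by a polynomial mixing, which we determine by a finite recursion at each order. This fixes the Seiberg–Witten curve in terms of the microscopic moduli, including all regular terms. We give the curve in closed form for $N_f<3N_c/2$, and for $SU(3)$ with five flavors, where it contains two- and three-instanton terms.

---

The Coulomb branch of $N=2$ supersymmetric QCD is described by a family of hyperelliptic curves [1,2]. When there are many flavors, symmetries and holomorphy do not determine how the coefficients of the curve depend on the condensates $u_n=\langle{\rm Tr}A^n\rangle$ of the adjoint scalar. This relation has to be supplied by a microscopic calculation.

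Ito and Sasakura [3] computed the one-instanton term of $u_2$, with its regular part for $SU(3)$, and found differences from the proposed curves for $N_f=2N_c-2$ and $2N_c$. Khoze, Mattis and Slater [4] obtained this regular part for all $N_c$. Slater [5] computed $u_3$ at one instanton and corrected the $SU(3)$ curves to that order. He noted that the five-flavor curve may receive corrections up to three instantons, and asked for a criterion that predicts the microscopic parametrization. Two-instanton results are available for $SU(2)$ [6,7]. The allowed redefinitions were described in [7,8], with coefficients to be fixed by instanton calculations.

On the resolved instanton moduli space all orders are known, and they reproduce the curve [9,10]. The resolution, however, changes the regular terms, because it changes the definition of the operators [11]. Its effect on the prepotential was computed at one instanton and conjecturally described at higher orders in [12,13].

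In this letter we determine all the condensates of the unresolved calculus to all orders. We show that the microscopic operator $f(A)$ is represented in Nekrasov's calculus by the unique operator whose expectation value tends to the classical value when the $\Omega$-background becomes infinitely strong. We take the standard collective coordinate integral as the definition of the microscopic condensate. All series are understood order by order in the instanton number.

We put $N=N_c$, $b=2N-N_f\ge0$ and

$$Q(x)=\prod_{f=1}^{N_f}(x+m_f)=\sum_j\sigma_jx^{N_f-j},\qquad P_0(x)=\prod_{i=1}^N(x-a_i).$$

The eigenvalues $a_i$ of the vacuum expectation value $a$ are distinct. We impose ${\rm Tr}\,a=0$ only when we come to the curves.

Let $V=\mathbb C^k$ and $W=\mathbb C^N$. The ADHM data $X=(B_1,B_2,I,J)$, with $B_{1,2}\in{\rm End}V$, $I:W\to V$ and $J:V\to W$, form a quaternionic vector space $\mathcal X(V,W)$. We denote its real inner product by $(\ ,\ )$ and write $w=(I,J)$. The constraints are

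$$[B_1,B_2]+IJ=0,\qquad [B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=t^2 .\tag{1}$$

In terms of the quaternion units $\mathbf i_\mu$ they read $(\mathbf i_\mu\xi X,X)=t^2\delta_{\mu3}\tau(\xi)$ for $\xi\in\mathfrak g=\mathfrak u(k)$, with $\tau(\xi)\propto{\rm tr}\,\xi$. The free $U(k)$ orbits at $t=0$ form the instanton moduli space $M_k$. For $t>0$ the quotient is the smooth resolution $M_k^t$.

Let $\theta$ be the $\mathfrak g$-valued one-form that minimizes $|dX-\theta X|$, and put $\nabla=d-\theta$. Let $v_a$ be the vector field $\delta I=iIa$, $\delta J=-iaJ$, extended complex linearly in $a$, and let $v_0$ be the vector field $\delta X=iX$. We define

$$v=v_a+\epsilon v_0,\qquad D=d+\iota_v,\qquad \chi=-i\big(\theta(v)+d\theta-\theta\wedge\theta\big),\qquad \Xi=\det\big[(-1)^NQ(\chi)\big].$$

Here $\chi$ is the equivariant curvature of $V$, and $\Xi$ is the integral over the matter zero modes. The ADHM operator is

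$$\Delta=\begin{pmatrix}J&I^\dagger\\ B_1&-B_2^\dagger\\ B_2&B_1^\dagger\end{pmatrix}:\ V\otimes\mathbb S\to W\oplus V\oplus V,$$

where $\mathbb S=\mathbb C^2$ has weights $\pm\epsilon$. Shifting $B\to B-y$ gives $\Delta(y)$ at a point $y\in\mathbb R^4$. Let $\Pi$ be the projector onto the gauge fibre $E_y=\ker\Delta(y)^\dagger$. The classical scalar field, with its fermion bilinears, is the equivariant curvature of $E_y$:

$$A(y)=\Pi\,{\rm diag}(a,\chi,\chi)\,\Pi+i\,\Pi\,\nabla\Pi\,\nabla\Pi .$$

When the adjoint fermion zero modes are written as differentials, the condensate of an invariant polynomial $f$ is [4,13,14]

$$\langle f(A)\rangle=f(a)+\sum_{k\ge1}q^k\,U_k[f]\Big|_{\epsilon=0},\qquad U_k[f]=\int_{M_k}e^{-D\lambda}\;\Xi\;f(A(0)),\qquad \lambda=(v_{\bar a},\nabla X).\tag{2}$$

The form $D\lambda$ is the instanton action. An integral over a space of complex dimension $n$ includes the factor $(2\pi)^{-n}$. For $b>0$ we have $q=\Lambda^b/4$, where $\Lambda$ is the scale of the curves in [3,5].

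The resolved calculus at $\epsilon_1=\epsilon_2=\epsilon$ uses instead the operators

$$p_n={\rm Tr}\,a^n-\sum_{\alpha=1}^k\big[(\phi_\alpha+\epsilon)^n+(\phi_\alpha-\epsilon)^n-2\phi_\alpha^n\big],\tag{3}$$

where $\phi_\alpha$ are the equivariant Chern roots of $V$. For a polynomial $O$ in the $p_n$, the fixed point formula for the equivariant integral of $\Xi\,O$ over $M_k^t$ is [9]

$$\mathcal Z_k[O]=\frac1{k!}\Big(-\frac2\epsilon\Big)^k\oint\prod_\alpha\frac{d\phi_\alpha}{2\pi i}\,g(\phi_\alpha)\prod_{\alpha<\beta}K(\phi_\alpha-\phi_\beta)\;O,\tag{4}$$

$$g(\phi)=\frac{Q(\phi)}{P_0(\phi-\epsilon)P_0(\phi+\epsilon)},\qquad K(x)=\frac{x^2(x^2-4\epsilon^2)}{(x^2-\epsilon^2)^2}.$$

For $|a|\ll|\epsilon|$, the poles labelled by Young diagrams are collected by letting each $\phi_\alpha$ run over small circles about $\epsilon,2\epsilon,\dots,k\epsilon$, with increasing radii. We denote the coupling of this calculus by $\tilde q$ and put

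$$\langle\!\langle O\rangle\!\rangle=\frac{\sum_k\tilde q^k\mathcal Z_k[O]}{\sum_k\tilde q^k\mathcal Z_k[1]}=\sum_k\tilde q^k\langle\!\langle O\rangle\!\rangle_k .$$

For homogeneous $O$, the function (4) is rational and homogeneous. It is also polynomial in the masses and regular at $a=0$. Its expansion at large $\epsilon$ therefore has coefficients that are polynomials in $m$ and symmetric polynomials in $a$. We write $[\ \cdot\ ]_{\epsilon\ge0}$ for the part with non-negative powers of $\epsilon$.

We identify symmetric polynomials in $a$ with polynomials in $p_1,\dots,p_N$, and put $\mathcal P=\mathbb C[p_1,\dots,p_N,m,\epsilon][[\tilde q]]$. For each invariant polynomial $f$ there is exactly one $\hat f=\sum_k\tilde q^k\hat f_k\in\mathcal P$ such that

$$\lim_{\epsilon\to\infty}\langle\!\langle\hat f\rangle\!\rangle=f(a).\tag{5}$$

Indeed, order by order this condition is equivalent to

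$$\hat f_0=f,\qquad \hat f_k=-\Big[\sum_{l<k}\langle\!\langle\hat f_l\rangle\!\rangle_{k-l}\Big]_{\epsilon\ge0}.\tag{6}$$

Our main result is the following. *For all $N_c$, all $N_f\le2N_c$ and all $k$, the integrals (2) converge absolutely, and*

$$\boxed{\ \langle f(A)\rangle=\lim_{\epsilon\to0}\langle\!\langle\hat f\rangle\!\rangle,\qquad \frac{d\log\tilde q}{d\log q}=\kappa(\tilde q),\qquad\tilde q=q+O(q^2),\ }\tag{7}$$

*where $\kappa$ is the coefficient of $p_2$ in $\hat p_2$.* For $b>0$, dimension counting gives $\kappa=1$ and $\tilde q=q$. Holomorphy in $a$ is a consequence of (7) and will not be assumed.

To prove (7), we write (4) as an integral over $M_k^t$ in which the action confines the instanton sizes to a scale $s$. We then take the limit $t\ll s\ll1$. This requires control of all the ways in which instantons shrink and collide, which we obtain from iterated polar coordinates. The construction is a variant of the resolution of group actions [15], used for quiver varieties in [16]. Here it must also keep track of $s$, $t$ and the position of the operator.

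We first recall the local structure of (1) [17]. A solution with $t>0$ has trivial stabilizer. A solution with $t=0$ is the direct sum of a regular instanton of charge $k_0\ge0$ and point instantons of charges $l_\alpha$ at distinct points $y_\alpha$. Its stabilizer is $\prod_\alpha U(l_\alpha)$. The four spaces $\mathfrak gX$ and $\mathbf i_\mu\mathfrak gX$ are mutually orthogonal for any solution. At $t=0$ their common orthogonal complement is

$$TM_{k_0}\oplus\bigoplus_\alpha\mathcal X(\mathbb C^{l_\alpha},E_{y_\alpha}).\tag{8}$$

The fibre $E_{y_\alpha}$ appears because the orthogonality conditions on an off-diagonal block $z$ of $\delta\Delta$ read $\Delta(y_\alpha)^\dagger z=0$. Each point instanton thus carries a smaller ADHM system. We call the original system *marked*. We also call a point instanton, and its system, marked if it sits at the origin of a marked system.

Consider a bounded sequence of solutions $(X,s,t)$ with $0<t\le s$. Put $S_0=\mathcal X\oplus\mathbb R^2$, $L_0=\mathcal X$ and $H_0=U(k)$, and pass to a subsequence with limit $\bar X_0\in S_0$. Suppose that we have found $\bar X_j\in S_j$ whose ADHM part lies in $L_j$ and solves the constraints of $H_j$. We define the next level as follows.

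- $H_{j+1}$ is the stabilizer of $\bar X_j$ in $H_j$, and $\mathfrak m_j=\mathfrak h_j\ominus\mathfrak h_{j+1}$.
- $L_{j+1}$ is the sum of the systems (8) of the point instantons of $\bar X_j$, with the centres of the unmarked ones removed.
- We decompose $S_j=\mathfrak m_j\bar X_j\oplus F_j\oplus S_{j+1}$ orthogonally. The space $S_{j+1}$ consists of the non-trivial $H_{j+1}$-representations normal to the orbit, the centre of the marked point instanton, and those of the coordinates $s,t$ in $S_j$ that vanish at $\bar X_j$.

The space $F_j$ contains $\bar X_j$ and is fixed by $H_{j+1}$. By the slice theorem we may rotate the sequence into $F_j\oplus S_{j+1}$. We normalize its $S_{j+1}$ component to unit length and extract a limit $\bar X_{j+1}$. The dimensions of the $S_j$ decrease, and the process ends at the level $d$ at which $t$ is first non-zero. We obtain the coordinates

$$(X,s,t)=\gamma\cdot\sum_{j=0}^d\rho_jX_j,\qquad\rho_j=r_1\cdots r_j,\qquad r_j\ge0,\qquad\gamma\in U(k),\tag{9}$$

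where $X_j\in F_j$ is near $\bar X_j$ and $|X_j|=1$ for $j\ge1$. These are the usual charts of an iterated real blow-up. The strata, blown up deepest first, are labelled by the stabilizer, the charge at the origin, and the vanishing of $s$ and $t$. We set $\gamma=1$ and split the sum as $X_{<j}+\rho_jZ_j$, so that $X_{<j}$ is fixed by $H_j$ and $Z_j\in S_j$.

We must check that the induction continues and that the constraints stay regular at $r=0$. For $\xi\in\mathfrak h_j$, the constraint divided by $\rho_j^2$ is

$$(\mathbf i_\mu\xi Z_j,Z_j)=(t/\rho_j)^2\,\delta_{\mu3}\tau(\xi).\tag{10}$$

Now let $i<j$, and let $\xi\in\mathfrak m_i$ be orthogonal to the $H_j$-invariants. Its moment map vanishes on the $H_j$-fixed vector $Z_i'=Z_i-(\rho_j/\rho_i)Z_j$. The constraint divided by $\rho_i\rho_j$ is therefore

$$2(\mathbf i_\mu\xi Z_i',Z_j)+(\rho_j/\rho_i)(\mathbf i_\mu\xi Z_j,Z_j)=0.\tag{11}$$

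In the limit, (11) says that $\bar X_j$ is orthogonal to $\mathbf i_\mu\xi\bar X_i$. For $H_j$-invariant $\xi\in\mathfrak m_i$ this follows from the definition of $S_j$. Hence the ADHM part of $\bar X_j$ lies in $L_j$, and by (10) it solves the constraints. This completes the induction.

A complete set of equations is obtained by taking, for each $j$, the $H_{j+1}$-invariant $\xi\in\mathfrak m_j$ in (10) and the $H_{j+1}$-invariant $\xi$ in (11). At $r=0$ the $j$-th group of equations involves only $X_0,\dots,X_j$. The ADHM parts of its gradients in $X_j$ are the vectors $2\,\mathbf i_\mu\xi\bar X_i$ with $i\le j$. They lie in $F_j$ and are linearly independent, by the orthogonality stated before (8). The gradients are tangent to $|X_j|=1$ by homogeneity.

The Jacobian is thus block triangular and of full rank. By the implicit function theorem, the closure of the space of solutions in the blow-up, divided by the free action of $U(k)$, is a manifold with corners $\mathcal M$. Every chain $\bar X_0,\dots,\bar X_d$ occurs in it, and its part with $(X,s,t)$ bounded is compact. If $s$ first appears at level $j_s$, then up to smooth positive factors

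$$s=r_1\cdots r_{j_s},\qquad t/s=r_{j_s+1}\cdots r_d .\tag{12}$$

Next we show that the integrand is smooth on $\mathcal M$, beginning with $\theta$. Define $\Phi:\mathfrak g\to\mathcal X$ by $\Phi(\xi)=\xi Z_j$ for $\xi\in\mathfrak m_j$. This map is smooth in the chart and injective near $r=0$. The one-form $\vartheta$ that minimizes $|dX-\Phi(\vartheta)|$ is therefore smooth, and the $\mathfrak m_j$ component of $\theta$ is $\vartheta_j/\rho_j$.

It suffices to show that $\vartheta_j=0$ on $r_i=0$ for each $i\le j$. By continuity we may take the other radii positive. Then

$${\rm im}\,\Phi=\mathfrak gX_{<i}+\mathfrak h_iZ_i,\qquad dX=dX_{<i}+\rho_{i-1}Z_i\,dr_i .$$

Let $\pi$ be the projection orthogonal to $\mathfrak gX_{<i}$, which commutes with $H_i$. The $\mathfrak h_i$ part of $\vartheta$ is determined linearly by the products $(\pi\,dX,\xi\pi Z_i)$ with $\xi\in\mathfrak h_i$. These vanish, because $\pi\,dX_{<i}$ is $H_i$-invariant and $\xi$ is antisymmetric. Hence $\theta$ is smooth. The symmetries generating $v$ preserve the strata and lift to $\mathcal M$, so $\chi$ and $\Xi$ are smooth as well.

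To represent $p_n$ by a form we use the graph

$$\Gamma=\{(t\psi,\Delta\psi)\}\subset(V\otimes\mathbb S)\oplus W\oplus V\oplus V .$$

We give $\Gamma^\perp$ the projected connection. We define $p_n$ as the trace of the $n$-th power of its equivariant curvature, minus the same trace for $V\otimes\mathbb S$. For $t>0$ this form represents (3). On $M_k$ we have $\Gamma^\perp=(V\otimes\mathbb S)\oplus E_0$, so it equals ${\rm Tr}A(0)^n$.

Let $V_j\subset V$ be the block of the marked system in $L_j$, with $V_j=0$ if there is none. Then $X_{<j}$ vanishes on $V_j$. Hence $\Gamma$ is spanned by the smooth vectors

$$\big((t/\rho_j)\psi,\ \Delta(Z_j)\psi\big),\qquad\psi\in(V_j\ominus V_{j+1})\otimes\mathbb S,$$

where $\Delta(Z_j)$ is the operator at $y=0$ built from $Z_j$. At $r=0$ the vectors of one level are independent, since the point instanton at the origin has been removed. The vectors of different levels are orthogonal by (8). Thus $\Gamma$ and the forms $p_n$ are smooth on $\mathcal M$.

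For the action we need two choices:

$$\text{(i)}\quad\lambda=(v_{\bar a},\nabla X),\ \ \epsilon\ge0\text{ small};\qquad\qquad\text{(ii)}\quad\lambda=(iw,\nabla w),\ \ \epsilon>0\text{ large}.$$

The first is the physical one. The second will identify the mixing. Let $j_w$ be the first level at which $w\neq0$. The group $H_{j_w}$ contains the centre of $U(k)$, so $w/\rho_{j_w}$ is smooth and non-zero. In both cases $\lambda/\rho_{j_w}^2$ is then smooth. We claim that there are constants $c,C>0$ with

$${\rm Re}\,\iota_v\lambda\ \ge\ c|w|^2-Ct^2 .\tag{13}$$

By homogeneity and compactness it is enough to check this near each point of $\mathcal M$. If $j_w=d$, then $|w|\le Ct$ and there is nothing to prove. Let $j_w<d$.

In case (i), $\iota_{v_a}\lambda$ is the squared distance of $v_a$ from $\mathfrak gX$. The solution $\bar X_{j_w}$ contains a regular instanton framed by $W$. Its moduli are moved by $v_a$, since an instanton fixed by an $a$ with distinct eigenvalues would be abelian. The tangent space of these moduli is orthogonal to the limit $\bigoplus_j\mathfrak m_j\bar X_j$ of $\mathfrak gX$. The squared distance is therefore at least $c|w|^2$, and the remaining term is $O(\epsilon|w|^2)$.

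In case (ii), the constraint gives $(iX,\xi X)\propto t^2\,{\rm tr}\,\xi$. Since $\theta(v_0)$ is bounded,

$$|\theta(v_0)X|^2=(iX,\theta(v_0)X)\le Ct^2 .\tag{14}$$

Hence $\iota_{v_0}\lambda\ge|w|^2-Ct|w|$, while $\iota_{v_a}\lambda=O(|w|^2)$. This proves (13).

Now let $\epsilon>0$ be generic, and put $\lambda_0=(iX,\nabla X)$. We have ${\rm Re}\,\iota_v\lambda_0\ge\epsilon|X|^2-C|w|^2-Ct^2$. For small $s$, the function ${\rm Re}\,\iota_v(\lambda_0+\lambda/s^2)$ is then bounded below by $\epsilon|X|^2+c'|w|^2/s^2-C'$. By homogeneity, all other factors grow at most polynomially in $|X|$ and $|w|/s$. The localization theorem [18] therefore applies, and gives

$$\mathcal Z_k[O]=\int_{M_k^t}e^{-D(\lambda_0+\lambda/s^2)}\;\Xi\;O\tag{15}$$

for all small $s$ and $0<t\le s$. The tails at large $|X|$ are uniformly small.

The integrand of (15) is smooth on $\mathcal M$. If $j_w\ge j_s$, this holds because $\lambda/s^2$ is smooth. If $j_w<j_s$, the exponential vanishes to infinite order at $s/\rho_{j_w}=0$, by (13).

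We can now take $s\to0$ and $t/s\to0$. For a smooth form, the integral over a hypersurface $r_1\cdots r_n={\rm const}$ tends to the sum of the integrals over the faces $r_i=0$. By (12), the integral (15) therefore becomes the integral over the corners of codimension two whose generic points have $j_s=1$ and $d=2$. The integrand vanishes there unless $w=0$ at level 0. The remaining configurations have three levels.

- At level 0 there are point instantons at distinct points.
- At level 1, with $s$ scaled to 1, each of them is replaced by a solution with $t=0$. This is a regular instanton together with point instantons, and either part may be absent.
- At level 2, with $t$ scaled to 1, each point instanton of level 1, of charge $l$ and position $y$, is replaced by a point of $M_l^1$ framed by $E_y$. We call this a bubble.

All unmarked systems are centred. The tangent spaces of $M_k^t$ are quaternionic and converge to the sum of the tangent spaces of these pieces, so each corner carries the product orientation.

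To find the connection on a face, write $X=X'+rZ$, where $X'$ has stabilizer $H$ and $Z\perp\mathfrak gX'$. At $r=0$ the conditions $(\xi X,\nabla X)=0$ become

$$(\xi X',dX'-\theta X')=0\quad(\xi\perp\mathfrak h),\qquad(\xi Z,dZ-\theta Z)=0\quad(\xi\in\mathfrak h).$$

The first equation gives the connection of the regular part. The second says that each smaller system carries its own connection, with $d$ replaced by the covariant derivative of $E_y$. We apply this at both steps.

It follows that $\Xi$ factorizes over all the pieces, and that $O$ depends only on the marked ones. The form $\lambda_0$ depends only on level 0, and $\lambda/s^2$ only on the regular parts of level 1. The forms of a bubble are its $U(N)$-equivariant forms coupled to the connection of $E_y$. By the Chern–Weil homomorphism [18], their integral over the bubble is the equivariant integral with $a$ replaced by $A(y)$.

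The marked and unmarked bubbles thus contribute, respectively,

$$(\mathcal RO)(a)=O(a)+\sum_{l\ge1}\tilde q^{\,l}\int_{M_l^1}\Xi\,O,\qquad\mathcal C(a)=\sum_{l\ge1}\tilde q^{\,l}\int_{M_l^1/\mathbb R^4}\Xi .\tag{16}$$

These are integrals of smooth forms over compact manifolds with corners, and they contain no action. They are therefore polynomials in $a$, $m$ and $\epsilon$ at each order, and they are the same for the choices (i) and (ii).

The unmarked points of level 0 give an overall factor independent of $O$. The marked point gives the factor

$$\sum_{k\ge0}\tilde q^k\int_{M_k}e^{-D\lambda}\;\Xi\;(\mathcal RO)(A(0))\,\exp\int_{y\in\mathbb R^4}\mathcal C(A(y)),\tag{17}$$

where the exponential sums over the unordered unmarked bubbles.

The $l$-th term of $\mathcal C$ has degree $N_fl-(2Nl-2)=2-bl$. Hence $\mathcal C$ is $\alpha(\tilde q)\,{\rm Tr}\,a^2$ plus a polynomial of degree at most two in ${\rm Tr}\,a$, $m$ and $\epsilon$. The integral over $y$ retains only the four-form along $\mathbb R^4$. The first Chern form of the instanton vanishes, and $\int_y{\rm Tr}A(y)^2=\nu k$ with a universal constant $\nu$. The only effect of the exponential is thus to replace $\tilde q^k$ by $q^k$, where

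$$q=\tilde q\,e^{\nu\alpha(\tilde q)} .\tag{18}$$

For $O=1$, the integrands of $\mathcal R1$ and of (17) at positive charge are pulled back from the centred spaces. They have no top component, so (17) equals 1. The overall factor then cancels in the normalized expectation value, and we obtain

$$\langle\!\langle O\rangle\!\rangle=(\mathcal RO)(a)+\sum_{k\ge1}q^k\,U_k[\mathcal RO].\tag{19}$$

Through any given order, this holds with either choice of $\lambda$ in $U_k$, in the corresponding range of $\epsilon$.

It remains to identify $\mathcal R$. It is the identity modulo $\tilde q$, so it is invertible on $\mathcal P$. Take $O=\mathcal R^{-1}f$ and use the choice (ii). On $M_k$ we have $\theta(v_0)=0$ by (14), so $\Xi$ and $A(0)$ do not depend on $\epsilon$. They are also pulled back from the quotient of $M_k$ by dilations. Rescaling $X\to X/\sqrt\epsilon$ and using dominated convergence, we find

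$$U_k[f]=\int_{M_k}e^{-|w|^2-\epsilon^{-1}(d+\iota_{v_a})\lambda}\,\Xi\,f(A(0))\ \xrightarrow{\ \epsilon\to\infty\ }\ \int_{M_k}e^{-|w|^2}\,\Xi\,f(A(0))=0 .$$

The last integral vanishes because $\Xi f(A(0))$ has no top component. By (19), $\mathcal R^{-1}f$ satisfies (5). Hence $\mathcal R^{-1}f=\hat f$.

We now use the choice (i). The space $M_k$ is itself one of the corners described above, and its closure is compact. The integrand of (2) is smooth on this closure, uniformly for small $\epsilon\ge0$. So (2) converges absolutely and is continuous at $\epsilon=0$, and (19) gives the first equation of (7).

For the second equation, we integrate over the centre of the bubble in $\mathcal Rp_2$. Along the translations, $\Gamma^\perp$ extends to $S^4$, and it deforms to the instanton bundle plus a trivial bundle. The integral of $p_2$ over the centre is therefore $\nu l$, and

$$\mathcal Rp_2=p_2+\nu\,\tilde q\,\partial_{\tilde q}\mathcal C .$$

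By (5), the map $f\mapsto\hat f$ commutes with multiplication by $p_1$. Hence $\kappa^{-1}=1+\nu\tilde q\alpha'$, which equals $d\log q/d\log\tilde q$ by (18). This completes the proof of (7).

Let us evaluate (7) at one instanton. We introduce the polynomial

$$G_n(x,x')=4\,Q\Big(\frac{x+x'}2\Big)\,\frac{x^n+x'^n-2\big(\frac{x+x'}2\big)^n}{(x-x')^2}.$$

Formula (4) gives

$$\langle\!\langle p_n\rangle\!\rangle_1=\sum_i\frac{2\epsilon\,G_n(a_i,a_i+2\epsilon)}{P_0'(a_i)\,P_0(a_i+2\epsilon)} .$$

Its constant term at large $\epsilon$ is obtained by integrating with $d\epsilon/2\pi i\epsilon$ over a large circle. It is the symmetric polynomial

$$\delta_n(a)=\sum_{i,j}\frac{G_n(a_i,a_j)}{P_0'(a_i)P_0'(a_j)} .\tag{20}$$

The value of $\langle\!\langle p_n\rangle\!\rangle_1$ at $\epsilon=0$ is the diagonal part of this sum. For $2\le n\le N$, (6) and (7) therefore give

$$u_n=\sum_ia_i^n-q\sum_{i\ne j}\frac{G_n(a_i,a_j)}{P_0'(a_i)P_0'(a_j)}+O(q^2).\tag{21}$$

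For $n=2$ this is the formula of [3,4], regular terms included. For $n=3$ it agrees with [5].

We now turn to the exact solution and set ${\rm Tr}\,a=0$. We use the following result of [10]. As $\epsilon\to0$, the expectation values $\langle\!\langle p_n\rangle\!\rangle$ have limits $\tilde u_n$, the expectation values of products factorize, and the function

$$Y(x)=x^N\exp\Big(-\sum_{n\ge2}\frac{\tilde u_n}{nx^n}\Big)$$

satisfies $Y+\tilde qQ/Y=P(x)$ with a polynomial $P$. This is the Seiberg–Witten curve, $(2Y-P)^2=P^2-4\tilde qQ$. Combining it with (7), we obtain

$$P=\big[\,Y+\tilde q\,Q/Y\,\big]_+,\qquad u_n=\hat p_n(\tilde u_2,\dots,\tilde u_N)\big|_{\epsilon=0}\quad(2\le n\le N),\tag{22}$$

where $[\ \cdot\ ]_+$ is the polynomial part in $x$. The first equation involves only $\tilde u_2,\dots,\tilde u_N$, and the second is invertible order by order. The curve is thus fixed in terms of the microscopic moduli, and (5) is a criterion of the kind asked for in [5].

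For $b>0$, a $k$-instanton term in (22) needs $kb\le N$, so only finitely many orders occur. If $N_f<3N_c/2$, only $k=1$ occurs. We define $e_i$ by $\sum_ie_i=0$ and $u_n=\sum_ie_i^n$ for $2\le n\le N$, and put $P_e=\prod_i(x-e_i)$. Then $\tilde u_n=u_n+q\,\delta_n(e)$, and the curve to all orders is given by

$$P(x)=P_e(x)+q\left[\frac{Q(x)}{P_e(x)}-P_e(x)\sum_{n=2}^N\frac{\delta_n(e)}{n\,x^n}\right]_+ .\tag{23}$$

For $SU(3)$, the only asymptotically free theory outside this range has $N_f=5$. Here (20) gives

$$\delta_2=\tfrac34\sigma_1,\qquad\delta_3=\tfrac{45}{32}\,{\rm Tr}\,a^2+\tfrac94\sigma_2 .$$

By dimension counting, $\hat p_2-p_2$ and $\hat p_3-p_3+\frac{45}{32}qp_2$ are polynomials in $q$, $m$ and $\epsilon$ alone. We may therefore fix them by imposing (5) at $a=0$. It follows that $\tilde u_2-u_2$ and $\tilde u_3-u_3-\frac{45}{32}qu_2$ are the $\epsilon^0$ terms of $\langle\!\langle p_2\rangle\!\rangle$ and $\langle\!\langle p_3\rangle\!\rangle$ at $a=0$.

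We put $\epsilon=1$ and $\mathcal Z=\sum_kq^k\mathcal Z_k[e^{\beta\sum\phi_\alpha}]$. By (3), at $a=0$ and $\beta=0$,

$$\langle\!\langle p_2\rangle\!\rangle=-2q\,\partial_q\log\mathcal Z,\qquad\langle\!\langle p_3\rangle\!\rangle=-6\,\partial_\beta\log\mathcal Z .$$

The term linear in $\sigma_1$ is obtained by inserting $\sum\phi_\alpha^{-1}$. The table lists the required residues of $\prod g\prod K$, with $g=\phi^5/(\phi^2-1)^3$, for the indicated centres of the circles and insertions.

| centres | $1$ | $\sum\phi$ | $\sum\phi^{-1}$ | $\sum\phi\,\sum\phi^{-1}$ |
|---|---|---|---|---|
| 1 | $1/2$ | $15/16$ | $3/16$ | $1/2$ |
| 1, 1 | $3/8$ | $19/16$ | $3/16$ | $9/8$ |
| 1, 2 | $-11/162$ | $-1/4$ | $0$ | $-5/27$ |
| 1, 1, 1 | $3/4$ | $9/4$ | | |
| 1, 1, 2 | $-11045/31104$ | $-15121/15552$ | | |
| 1, 2, 2 | $16/243$ | $368/243$ | | |
| 1, 2, 3 | $29/768$ | $-19/32$ | | |

Expanding $K$ about $0$, $1$ and $2$ reduces the last three rows to residues in one variable. Put $g_j=g(\phi+j)e^{\beta(\phi+j)}$ and $K_1=K(\phi-1)$. To first order in $\beta$, these rows are

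$$\tfrac1{16}e^{2\beta}\,{\rm Res}_{\phi=2}\;g_0\big[6K_1^2-7K_1K_1'+2K_1'^2-K_1K_1''+\beta(7K_1^2-2K_1K_1')\big],$$

$$\tfrac92\,{\rm Res}_{\phi=1}\;g_0g_1^2,\qquad\qquad{\rm Res}_{\phi=1}\;g_0\big[g_1'g_2+2g_1g_2'-\tfrac{13}6g_1g_2\big].$$

Each row enters (4) with the factor $(-2)^k$, divided by the factorials of the multiplicities of its centres. Keeping the terms we need,

$$\mathcal Z_1=-1-\tfrac{15}8\beta-\tfrac38\sigma_1-\beta\sigma_1,$$

$$\mathcal Z_2=\tfrac{155}{324}+\tfrac{11}8\beta+\tfrac38\sigma_1+\tfrac{163}{108}\beta\sigma_1,\qquad\mathcal Z_3=-\tfrac{47}{324}-\tfrac{1627}{3888}\beta .$$

The coefficient of $q^2$ in $\log\mathcal Z$ is then $-\frac7{324}-\frac12\beta-\frac{335}{1728}\beta\sigma_1$. At $m=0$ the coefficient of $q^3$ is $-\frac{167}{7776}\beta$. Hence

$$\tilde u_2=u_2+\tfrac34q\sigma_1+\tfrac7{81}q^2,$$

$$\tilde u_3=u_3+q\big(\tfrac{45}{32}u_2+\tfrac94\sigma_2\big)+\tfrac{335}{288}q^2\sigma_1+\tfrac{167}{1296}q^3 .$$

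The first equation of (22) reads $P=x^3-\frac12\tilde u_2x-\frac13\tilde u_3+q(x^2+\sigma_1x+\sigma_2+\frac12\tilde u_2)$. With $q=\Lambda/4$, the complete five-flavor curve is therefore given by

$$P=x^3-\frac{u_2}2x-\frac{u_3}3+\Lambda\Big(\frac{x^2}4+\frac{5\sigma_1x}{32}+\frac{\sigma_2}{16}+\frac{u_2}{128}\Big)-\Lambda^2\Big(\frac{7x}{2592}+\frac{11\sigma_1}{13824}\Big)+\frac{\Lambda^3}{248832}.\tag{24}$$

The terms of order $\Lambda$ coincide with those in Table 1 of [5]. The terms of order $\Lambda^2$ and $\Lambda^3$ are the ones left open there. In the massless theory, $u=u_2/2$ agrees at one instanton with the modulus of the Hanany–Oz curve, as found in [3]. Equation (24) shows that at two instantons it is smaller than that modulus by $7\Lambda^2/2592$.

A check beyond one instanton is provided by $SU(2)$ with three massless flavors. For $g=\phi^3/(\phi^2-1)^2$, the residues with centres $(1)$, $(1,1)$ and $(1,2)$ are $\frac12$, $\frac12$ and $-\frac7{54}$. The coefficient of $q^2$ in $\log\mathcal Z$ is $-\frac1{54}$, so $\tilde u_2=u_2+\frac2{27}q^2$. In terms of $u=u_2/2$ this is

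$$\tilde u=u+\frac{\Lambda^2}{2^4\,3^3}.$$

It agrees in sign and magnitude with the shift obtained by direct integration over the two-instanton moduli space [6,7].

The differences found in [3] were attributed there to possible ambiguities in the curves or in the operators. Equations (16)–(19) identify their source at every order. Instantons that shrink onto the operator produce the mixing $\mathcal R$. Instantons that shrink elsewhere affect the condensates only for $N_f=2N_c$, where they renormalize the coupling, as expected in [12,13].

The subtraction (6) has the same form as the Birkhoff factorization in mirror theorems [19]. A related truncation governs the wall-crossing between Hilbert schemes and Fulton–MacPherson spaces [20]. For $N_f=2N_c$ the recursion does not terminate. It gives each coefficient by finitely many residues, but we have not summed the resulting series in closed form.
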